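\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cm}{Cohen--Macaulay}
\newcommand{\dis}{{\rm dis}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\begin{document}
\begin{center}
\LARGE On the depth of a square-free Hodge algebra\\
and of its discrete counterpart
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Miyazaki's theorem that a graded \cm{}
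square-free Hodge algebra has a \cm{} discrete counterpart whenever
the core of that counterpart is Buchsbaum. The proof compares two
differentials on one finite-dimensional vector space. It does not use
the Buchsbaum hypothesis, and it also yields the theorem of Conca and
Varbaro on square-free initial ideals.
\end{abstract}

\medbreak\noindent
Hodge algebras, \cm{} rings, Koszul complexes

\section{Introduction}

A Hodge algebra $A$, in the sense of De Concini, Eisenbud and Procesi
\cite{dep}, has a basis of standard monomials and rules for rewriting
the other monomials. Setting those other monomials equal to zero gives
the discrete counterpart $A_\dis$. For graded algebras over a field,
it is shown in \cite{dep} that
\begin{itemize}
\item $\dim A_\dis=\dim A$, and
\item $\depth A_\dis\leq\depth A$.
\end{itemize}
The inequality can be strict, with an arbitrarily large gap
\cite[Section 3]{miy}.

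Square-free Hodge algebras, which include algebras with straightening
laws (ASLs), behave better. Miyazaki \cite[Theorem 5.5]{miy} proved
that if such an algebra $A$ is \cm{} and the core of $A_\dis$ is
Buchsbaum, then $A_\dis$ is \cm. (The core is obtained by discarding
the variables which occur in no minimal monomial relation.) His proof
is an induction through Rees algebras and associated graded rings. It
uses a graded form of a theorem of Huckaba and Marley, semicontinuity
of local cohomology, and Hochster's formula.

Conca and Varbaro \cite{cv} removed the Buchsbaum hypothesis. They
showed that passing to a square-free initial ideal preserves the
Hilbert functions of all local cohomology modules. They form a flat
family with parameter $t$ and use the fact that the local cohomology
of the special fiber lifts to its thickenings, which is essentially
due to Lyubeznik \cite{lyu}. By the method of Koll\'ar and Kov\'acs
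\cite{kk} they deduce that the Ext modules of the family are flat, and
they conclude by base change and local duality. Varbaro \cite{var} and
Cid-Ruiz \cite{cid} gave further proofs by means of fiber-full
modules; see also Yu \cite{yu}. These too rest on a lifting property
and a criterion which turns it into flatness.

The proof given here needs no family, lifting theorem, flatness
criterion or local duality. We work in one degree of the Koszul
complex on high powers of the generators. Straightening raises a
certain weight, and straightening a high power raises it by a large
amount. As a result, after two exact pieces are removed, the complexes
of $A$ and of $A_\dis$ are identical. From homological algebra we need
only the textbook descriptions of depth recalled in
Section~\ref{sec pre}.

Several ingredients are old. Weight filtrations are standard in
Gr\"obner basis theory. Lemma~\ref{lem cone} is the Koszul form of the
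usual first step towards Hochster's formula (see
\cite[Section 5.3]{bh}). The use of high powers of square-free
monomials goes back to \cite{lyu}, and Lemma~\ref{lem weight}
corresponds to the observation that, in the flat family, the $r$-th
power of a non-standard monomial is divisible by $t^r$. Our
contribution is the direct comparison in Proposition~\ref{prop main}.

In Section~\ref{sec main} we prove that $\depth A=\depth A_\dis$,
which contains Miyazaki's theorem. Section~\ref{sec lc}, which is not
needed for that purpose, recovers the full theorem of Conca and
Varbaro.

\section{Preliminaries}
\label{sec pre}

Throughout, $k$ is an arbitrary field. A graded algebra is a
commutative $k$-algebra $B=\bigoplus_{j\geq0}B_j$ with $B_0=k$,
generated by given homogeneous elements $x_1,\ldots,x_n$ of positive
degrees. We put $\mm=(x_1,\ldots,x_n)$ and $\depth B=\depth B_\mm$.
Thus $B$ is \cm{} exactly when $\depth B=\dim B$. Our notation is as
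follows.
\begin{itemize}
\item For $a\in\NN^n$, $x^a$ denotes both a formal monomial and its
value in $B$. Divisibility always refers to formal monomials.
\item For $b\in\ZZ^n$ we put $\deg b=\sum_i b_i\deg x_i$. We write
$b\leq0$ if $b$ has no positive entry.
\item For $F\subseteq\{1,\ldots,n\}$, the vector $\one_F$ has entries
$1$ on $F$ and $0$ elsewhere.
\end{itemize}

\begin{definition}[\cite{dep}]
Let $A$ be a graded algebra whose set of generators
$P=\{x_1,\ldots,x_n\}$ is partially ordered, and let $\Sigma$ be an
ideal of monomials on $P$. The monomials outside $\Sigma$ are called
\emph{standard}. The members of $\Sigma$ which are minimal under
divisibility are its \emph{generators}. We call $A$ a \emph{graded
Hodge algebra} governed by $\Sigma$ if the following hold.
\begin{enumerate}
\item[(H1)] The standard monomials form a $k$-basis of $A$.
\item[(H2)] Let $N$ be a generator of $\Sigma$, and let $M$ be a
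standard monomial occurring in the expansion of $N$ in this basis.
For each $x\in P$ dividing $N$, some $y\in P$ with $y<x$ divides $M$.
\end{enumerate}
The \emph{discrete counterpart} $A_\dis$ is the quotient of the
polynomial ring on $P$ by the ideal generated by $\Sigma$. We call $A$
\emph{square-free} if all generators of $\Sigma$ are square-free. It
is an \emph{ASL} if they are the products of two incomparable
elements.
\end{definition}

In the square-free case, whether a monomial is standard depends only
on which variables occur in it.

For a graded algebra $B$ and an integer $q\geq1$, let
\[
K(q;B)=B\otimes_k{\textstyle\bigwedge}(ke_1\oplus\cdots\oplus ke_n)
      =\bigoplus_{F\subseteq\{1,\ldots,n\}}Be_F
\]
be the Koszul cochain complex on $x_1^q,\ldots,x_n^q$. Here $e_F$ is
the product of the $e_i$, $i\in F$, in increasing order, and it has
cohomological degree $|F|$. The differential is left multiplication by
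$\sum_i x_i^qe_i$. It preserves the internal grading given by
$\deg e_i=-q\deg x_i$. We write $H^i(q;B)$ for the cohomology and
$H^i(q;B)_j$ for its part of internal degree $j$.

We shall use two standard facts.

\begin{fact}[{\cite[1.6.10 and 1.6.17]{bh}}]
\label{fact koszul}
If $i<\depth B$, then $H^i(q;B)=0$ for every $q\geq1$.
\end{fact}

\begin{fact}[{\cite[Sections 3.5 and 3.6]{bh}}]
\label{fact limit}
The degree-preserving chain maps
\[
\tau\colon K(q;B)\longrightarrow K(q+1;B),\qquad
fe_F\longmapsto x^{\one_F}fe_F,
\]
give $H^i_\mm(B)\simeq\varinjlim_q H^i(q;B)$. This module is non-zero
for $i=\depth B$.
\end{fact}

\section{A square-free Hodge algebra has the depth of its discrete
counterpart}
\label{sec main}

Let $A$ be a square-free graded Hodge algebra. Number the elements of
$P$ so that $x_l<x_i$ implies $l>i$. Define the \emph{weight} of
$b\in\ZZ^n$ by
\[
w(b)=\sum_{i=1}^n2^ib_i,
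\]
and put $w(x^a)=w(a)$ for a formal monomial $x^a$.

\begin{lemma}
\label{lem weight}
Suppose that $N^r$ divides $x^a$, where $N$ is a generator of $\Sigma$
and $r\geq1$. Then in $A$ the monomial $x^a$ is a linear combination
of standard monomials of weight at least $w(a)+r$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index with $x_i$ dividing $N$. By (H2), each
monomial $M$ in the expansion of $N$ is divisible by some $x_l$ with
$l>i$. Hence
\begin{equation}
\label{eq raise}
w(M)\geq2^{i+1}>2+2^2+\cdots+2^i\geq w(N).
\end{equation}
Substituting this expansion for each of the $r$ factors $N$, we write
$x^a$ as a combination of monomials of the same degree and of weight
at least $w(a)+r$. Any of them which is not standard can be rewritten
again, and this raises the weight further. The process stops because
there are only finitely many monomials of each degree.
\end{proof}

Both $K(q;A)$ and $K(q;A_\dis)$ have the $k$-basis
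\[
\{x^ae_F\mid x^a\text{ is standard},\ F\subseteq\{1,\ldots,n\}\}.
\]
We say that $x^ae_F$ has \emph{multidegree} $b=a-q\one_F$ and
\emph{weight} $w(b)$. Its internal degree is $\deg b$. Let $C_b$ be
the span of the basis elements of multidegree $b$. The differential
$d_0$ of $K(q;A_\dis)$ maps each $C_b$ into itself.

\begin{lemma}
\label{lem cone}
If $b$ has a positive entry, then $(C_b,d_0)$ is exact.
\end{lemma}

\begin{proof}
Let $b_i>0$. For $i\notin F$, the vectors $b+q\one_F$ and
$b+q\one_{F\cup\{i\}}$ differ only in the $i$-th entry, which is
positive in both. So one is the exponent of a standard monomial if and
only if the other is. Therefore multiplication by $x_i^qe_i$ maps the
part of $C_b$ not involving $e_i$ bijectively onto the part involving
$e_i$. Thus $C_b$ is, up to a shift, the mapping cone of an
isomorphism.
\end{proof}

We can now compare the two complexes.

\begin{prop}
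\label{prop main}
Fix $j\in\ZZ$. For all sufficiently large $q$ and all $i$,
\[
H^i(q;A)_j\simeq H^i(q;A_\dis)_j
\]
as $k$-vector spaces.
\end{prop}

\begin{proof}
Only finitely many $b\leq0$ have $\deg b=j$. Choose an integer
$c\geq1$ such that $w(b)>-c$ for all of them. Their entries then also
exceed $-c$. Let $q\geq2c$.

By means of the common basis, regard $K(q;A)_j$ and $K(q;A_\dis)_j$ as
one finite-dimensional space $C=\bigoplus_{\deg b=j}C_b$ with two
differentials, $d$ and $d_0$ respectively. Consider its subspaces
\[
E=\bigoplus_{\deg b=j,\ b\leq0}C_b,
\qquad
L=\bigoplus_{\deg b=j,\ w(b)>0}C_b.
\]
Clearly $E\cap L=0$, and both are stable under $d_0$.

If a basis element $x^ae_F$ has multidegree $b$, then
\begin{equation}
\label{eq diff}
(d-d_0)(x^ae_F)=\sum_G\pm\,x^{b+q\one_G}e_G
\end{equation}
in $K(q;A)$, where $G$ runs over the sets $F\cup\{l\}$, $l\notin F$,
for which $x^{b+q\one_G}$ is not standard. By Lemma~\ref{lem weight}
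with $r=1$,
\begin{equation}
\label{eq one}
d-d_0\ \text{ strictly raises weights.}
\end{equation}
Suppose moreover that $b\leq0$. Then the variables occurring in
$x^{b+q\one_G}$ are those indexed by $G$, and each has exponent
greater than $q-c\geq c$. This monomial is divisible by a generator
$N$ of $\Sigma$, and hence by $N^c$, since $N$ is square-free. By
Lemma~\ref{lem weight}, the right-hand side of \eqref{eq diff} is a
combination of basis elements of weight at least $w(b)+c>0$. That is,
\begin{equation}
\label{eq two}
(d-d_0)(E)\subseteq L.
\end{equation}

By \eqref{eq one} and \eqref{eq two},
\[
L\ \subseteq\ L\oplus E\ \subseteq\ C
\]
are subcomplexes of $(C,d)$, and $(L\oplus E)/L$ is the complex
$(E,d_0)$.

The two remaining pieces, $L$ and $C/(L\oplus E)$, are exact. Indeed,
filter each of them by the spans of its basis elements of weight at
least $p$, for $p\in\ZZ$. By \eqref{eq one}, this is a finite
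filtration by subcomplexes whose successive quotients are direct sums
of complexes $(C_b,d_0)$. No $b\leq0$ occurs here, so these quotients
are exact by Lemma~\ref{lem cone}.

Consequently
\[
H^i(C,d)\simeq H^i(L\oplus E,d)\simeq H^i(E,d_0)\simeq H^i(C,d_0),
\]
the last isomorphism being Lemma~\ref{lem cone} once more.
\end{proof}

\begin{thm}
\label{thm main}
Let $A$ be a square-free graded Hodge algebra over a field. Then
$\depth A=\depth A_\dis$. In particular, $A$ is \cm{} if and only if
$A_\dis$ is \cm.
\end{thm}

\begin{proof}
Let $B$ be either of the two algebras, let $B'$ be the other, and put
$i=\depth B$. By Fact~\ref{fact limit}, there is a $j$ such that
$H^i(q;B)_j\neq0$ for all large $q$. By Proposition~\ref{prop main}
the same holds for $B'$, so $\depth B'\leq i$ by
Fact~\ref{fact koszul}. By symmetry the depths are equal. The
dimensions are equal too, since by (H1) the two algebras have the same
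Hilbert series.
\end{proof}

This proves \cite[Theorem 5.5]{miy}, with no assumption on the core.
For an ASL, $A_\dis$ is the Stanley--Reisner ring of the complex of
chains of $P$. Since \cm{} complexes are pure \cite[5.1.5]{bh}, we
obtain both of Miyazaki's conclusions about the generating poset.

\begin{cor}
A poset which generates a \cm{} graded ASL over $k$ is \cm{} over $k$,
and in particular pure.
\end{cor}

\begin{remark}
Square-freeness enters in an essential way in Lemma~\ref{lem cone} and
in \eqref{eq two}. The examples of \cite[Section 3]{miy} show that
Theorem~\ref{thm main} fails without it.
\end{remark}

\section{Local cohomology and initial ideals}
\label{sec lc}

To obtain the Hilbert functions of local cohomology, it remains only
to follow the pieces $L$ and $E$ as $q$ grows.

\begin{thm}[Conca--Varbaro \cite{cv}]
Let $S=k[x_1,\ldots,x_n]$ be a positively graded polynomial ring, and
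let $I$ be a proper graded ideal whose initial ideal $\ini(I)$, for
some monomial order, is square-free. Then for all $i$ and $j$,
\[
\dim_kH^i_\mm(S/I)_j=\dim_kH^i_\mm(S/\ini(I))_j.
\]
\end{thm}

\begin{proof}
Put $A=S/I$ and $A_\dis=S/\ini(I)$, and let $\Sigma$ be the set of
monomials in $\ini(I)$. Then (H1) holds, and each generator $x^a$ of
$\Sigma$ expands into standard monomials $x^{a'}$ of the same degree
which are smaller in the monomial order. Finitely many comparisons in
a monomial order can be realized by an integer vector (see
\cite[Lemma 3.1.1]{hh}). So there is a $u\in\NN^n$ with
$u\cdot a>u\cdot a'$ for all these pairs. Redefine
\[
w(b)=\lambda\deg b-u\cdot b,
\]
where the integer $\lambda$ is so large that every $w(x_i)$ is
positive. Then $w(a')>w(a)$, as in \eqref{eq raise}. This inequality
and the positivity of the integers $w(x_i)$ are all that
Section~\ref{sec main} used about (H2) and $w$. Hence
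Proposition~\ref{prop main} and its proof apply.

Fix $j$, take $c$ and $q\geq2c$ as in that proof, and denote by $L'$,
$E'$ the subspaces belonging to $q+1$. The map $\tau$ of
Fact~\ref{fact limit} sends a basis element $x^{b+q\one_F}e_F$ to
$x^{b+(q+1)\one_F}e_F$. By Lemma~\ref{lem weight} it does not lower
weights, so $\tau(L)\subseteq L'$. For $b\leq0$ of degree $j$, the
vector $b+q\one_F$ is the exponent of a standard monomial if and only
if $b$ vanishes outside $F$ and $x^{\one_F}$ is standard. This
condition is the same for $q+1$, so $\tau$ maps $E$ bijectively onto
$E'$.

Thus $\tau$ induces an isomorphism of complexes
$(L\oplus E)/L\to(L'\oplus E')/L'$. The other pieces being exact,
$H^i(q;A)_j\to H^i(q+1;A)_j$ is an isomorphism for every $q\geq2c$.
The same argument applies to $A_\dis$. Therefore
\[
H^i_\mm(A)_j\simeq H^i(q;A)_j\simeq H^i(q;A_\dis)_j
\simeq H^i_\mm(A_\dis)_j.\qedhere
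\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh}
W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{cid}
Y. Cid-Ruiz, Fiber-full modules and a local freeness criterion for
local cohomology modules, arXiv:2106.07777.

\bibitem{cv}
A. Conca and M. Varbaro, Square-free Gr\"obner degenerations,
\emph{Invent. Math.} 221 (2020), 713--730; arXiv:1805.11923.

\bibitem{dep}
C. De Concini, D. Eisenbud and C. Procesi, \emph{Hodge Algebras},
Ast\'erisque 91, 1982.

\bibitem{hh}
J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in
Mathematics 260, Springer, 2011.

\bibitem{kk}
J. Koll\'ar and S. J. Kov\'acs, Deformations of log canonical and
$F$-pure singularities, \emph{Algebr. Geom.} 7 (2020), 758--780.

\bibitem{lyu}
G. Lyubeznik, On the local cohomology modules $H^i_{\mathfrak a}(R)$
for ideals $\mathfrak a$ generated by monomials in an $R$-sequence,
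in \emph{Complete Intersections}, Lecture Notes in Math. 1092,
Springer, 1984, 214--220.

\bibitem{miy}
M. Miyazaki, On the discrete counterparts of Cohen-Macaulay algebras
with straightening laws, arXiv preprint, October 2004.

\bibitem{var}
M. Varbaro, lectures at the CIME-CIRM course \emph{Recent Developments
in Commutative Algebra}, Levico Terme, 2019.

\bibitem{yu}
H. Yu, $N$-fiber-full modules, arXiv:2103.02918.

\end{thebibliography}
\end{document}
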